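# Optimal Distance Estimation and Monotonicity Testing with Conditional Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that estimating the total variation distance from an unknown distribution on $[N]$ to a known one, to within $\pm\varepsilon$, takes $\Theta(\varepsilon^{-2}\log\min\{N,1/\varepsilon\})$ conditional samples. The previous bounds were $\tilde O(\varepsilon^{-4})$ and $\Omega(\varepsilon^{-2})$. The same tight bound holds for distance to uniformity, where pair queries suffice. We also show that monotonicity can be tested with an optimal $O(\varepsilon^{-2})$ samples and pair queries, improving on $\tilde O(\varepsilon^{-4})$ unrestricted conditional queries. These results answer two open questions of Narayanan. Finally, we test identity with $O(\varepsilon^{-2})$ queries, so tolerance costs exactly one logarithmic factor.

## 1. Introduction

Let $p$ be an unknown distribution on $[N]$, where $N\ge2$. A **COND** query specifies a set $S$ with $p(S)>0$ and returns an independent sample from $p$ conditioned on $S$ [CFGM, CRS]. In the weaker **PAIRCOND** model, either $S=[N]$ or $|S|\le2$. Algorithms must succeed with probability at least $2/3$. We study three problems.

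- **Tolerant identity testing (distance estimation).** Given a known distribution $q$, estimate $d_{\rm TV}(p,q)$ to within $\pm\varepsilon$. For uniform $q$ this is tolerant uniformity testing.
- **Identity testing.** Distinguish $p=q$ from $d_{\rm TV}(p,q)\ge\varepsilon$.
- **Monotonicity testing.** Distinguish $p_1\ge\dots\ge p_N$ from $p$ being at distance at least $\varepsilon$ from every such distribution.

### Previous and new bounds

Put $M=\min\{N,1/\varepsilon\}$.

| Problem | Model | Previous upper bound | This paper |
|---|---|---|---|
| Tolerant identity | COND | $\tilde O(\varepsilon^{-4})$ [Nar] | $\Theta(\varepsilon^{-2}\log M)$ |
| Tolerant uniformity | both | $O(\varepsilon^{-2}\log^5(1/\varepsilon))$ [Nar] | $\Theta(\varepsilon^{-2}\log M)$ |
| Monotonicity | COND | $\tilde O(\varepsilon^{-4})$ [Nar] | $\Theta(\varepsilon^{-2})$ |
| Monotonicity | PAIRCOND | $\mathrm{poly}(\log N,1/\varepsilon)$, see [Nar, Table 1] | $\Theta(\varepsilon^{-2})$ |
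| Identity | COND | $\tilde O(\varepsilon^{-2})$ [FJOPS] | $\Theta(\varepsilon^{-2})$ |

In every row the previous lower bound was $\Omega(\varepsilon^{-2})$ [CRS, Can]. Narayanan's results improved on $\tilde O(\varepsilon^{-20})$ for tolerant uniformity [CRS] and $\tilde O(\varepsilon^{-22})$ for monotonicity [Can]. He asked whether $\tilde O(\varepsilon^{-2})$ queries suffice for tolerant identity and for monotonicity.

Adar, Fischer and Levi [AFL] later estimated the distance between two unknown distributions with $(\varepsilon^{-2}\log\log N+\varepsilon^{-7})\,\mathrm{polylog}(1/\varepsilon)$ queries. For known $q$ they cite the $\tilde O(\varepsilon^{-4})$ bound. Kamath [Kam] gives a recent summary of the non-tolerant bounds. I know of no later improvement to the entries above.

In the following theorems, all implied constants are absolute and all query bounds are worst-case. Upper bounds hold for $0<\varepsilon\le1/2$, and lower bounds for $0<\varepsilon\le1/18$.

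**Theorem 1.**

(a) For every known $q$, one can estimate $d_{\rm TV}(p,q)$ to within $\pm\varepsilon$ with $O(\varepsilon^{-2}\log M)$ COND queries. If $q$ is uniform, PAIRCOND queries suffice.

(b) For uniform $q$, every adaptive COND algorithm for this task needs $\Omega(\varepsilon^{-2}\log M)$ queries.

**Theorem 2.** Monotonicity can be tested with $O(\varepsilon^{-2})$ PAIRCOND queries. This is optimal even in COND.

**Theorem 3.** Identity to any known $q$ can be tested with $O(\varepsilon^{-2})$ COND queries. For uniform $q$, PAIRCOND queries suffice and the bound is optimal.

### Techniques and credit

The main new tool is an *exact* simulation of a coin with odds $p_x:q_x$, which never estimates $p_x$. It uses random comparison sets, as do [FJOPS, AFL], and the cumulative mass $F(x)$ that controls its cost also appears in those works. Exactness comes from a detailed-balance identity in the spirit of Bennett's acceptance-ratio method [Ben], followed by a Bernoulli race [DHKN].

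Our estimator combines this coin with Narayanan's geometric-variable estimator and multiscale allocation, randomized truncation [RG], and a Wald-type sequential test. Lee and Valiant [LV] use similar asymmetric tests on populations of coins.

The lower bound uses a rejection-sampling reduction like that of [CFGM] and a coin-by-coin decomposition like that of [LV]. Its new ingredient is a potential function showing that one flip is informative about only $O(1)$ scales of bias.

The monotonicity tester uses dyadic windows [EKKRV] and level sets [BRY]. Both testers use Levin's work-investment strategy (see [BRY]).

## 2. Three tools

A *coin of mean $\mu$* produces independent $\pm1$ flips with expectation $\mu$. We write $S_t$ for the sum of its first $t$ flips.

Let $F(x)=\sum_{y:\,p_y\le p_x}p_y$. Then $\Pr_{x\sim p}[F(x)\le u]\le u$, as one sees by considering the heaviest $x$ with $F(x)\le u$. So $F(x)$ stochastically dominates a uniform variable on $[0,1]$, and

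$$\mathbb E_{x\sim p}\,F(x)^{-1/2}\le2,\qquad \mathbb E_{x\sim p}\Big[F(x)^{-1/2}\ln\frac1{F(x)}\Big]\le4. \tag{1}$$

### 2.1 An exact comparison coin

**Lemma 4.** Fix $x$ with $p_x>0$. There is a *trial* that uses at most two COND queries and has outcomes $+1,-1,\bot$, such that for some $H>0$,

$$\Pr[+1]=p_xH,\qquad \Pr[-1]=q_xH,\qquad s_x:=(p_x+q_x)H\ge F(x)/4.$$

For uniform $q$, PAIRCOND queries suffice.

*Proof.* Form a set $R$ by including each element of $[N]$ independently with probability $q_x$. Then do one of the following, each with probability $1/2$.

- Draw $y\sim p$ and query $R\cup\{x,y\}$. Output $+1$ if the answer is $x$.
- Query $R\cup\{x\}$. Output $-1$ if the answer lies in $R$.

In all other cases output $\bot$. Define

$$H=\frac12\sum_y p_y\,\mathbb E_R\frac1{p(R\cup\{x,y\})}.$$

Clearly $\Pr[+1]=p_xH$. For every $y$, including $y=x$, the set $R\cup\{x,y\}$ is independent of the event $y\in R$, and it equals $R\cup\{x\}$ on that event. Hence

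$$\Pr[-1]=\frac12\sum_y\mathbb E_R\frac{\mathbf 1[y\in R]\,p_y}{p(R\cup\{x,y\})}=q_xH.$$

Since $\mathbb E\,p(R)=q_x$, Jensen's inequality gives

$$s_x\ge\frac12\sum_yp_y\,\frac{p_x+q_x}{q_x+p_x+p_y}\ge\frac{F(x)}4.$$

For uniform $q$, use these two branches instead.

- Draw $y\sim p$ and query $\{x,y\}$. Output $+1$ if the answer is $x$.
- Draw $y$ uniformly from $[N]$ and query $\{x,y\}$. Output $-1$ if the answer is $y$.

With $H=\frac12\sum_yp_y/p(\{x,y\})$, the two probabilities are $p_xH$ and $H/N$. Moreover $p_xH\ge F(x)/4$. ∎

Repeating trials until the outcome is not $\bot$ gives one flip of *the coin of $x$*. This coin has mean

$$\mu_x=\frac{p_x-q_x}{p_x+q_x},$$

and a flip takes $1/s_x$ trials in expectation.

### 2.2 Subsampling expensive coins

The average of $1/s_x$ over $x\sim p$ need not be bounded by a constant. We therefore discard expensive coins at random and reweight the rest.

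**Lemma 5.** Write $s=s_x$. Without knowing $s$, and using at most $2s^{-1/2}$ trials in expectation, one can generate a weight $W\ge0$ with

$$\mathbb EW=1,\qquad \mathbb EW^2\le s^{-1/2},\qquad \sqrt s\le\Pr[W>0]\le2\sqrt s.$$

*Proof.* Draw an integer $K$ with $\Pr[K\ge t]=t^{-1/2}$ for $t=1,2,\dots$. Let $T$ be the index of the first trial whose outcome is not $\bot$, so that $\mathbb ET=1/s$. Perform $\min(T,K)$ trials and set $W=\sqrt T\,\mathbf 1[T\le K]$.

Then $\mathbb EW=1$. By Jensen's inequality, $\mathbb EW^2=\mathbb E\sqrt T\le s^{-1/2}$ and $\Pr[W>0]=\mathbb ET^{-1/2}\ge\sqrt s$. Also

$$\mathbb E\min(T,K)=\mathbb E\sum_{t\le T}t^{-1/2}\le2\,\mathbb E\sqrt T\le2s^{-1/2}.$$

Each trial performed avoids $\bot$ with probability $s$, and at most one does so. Hence $\Pr[W>0]=s\,\mathbb E\min(T,K)\le2\sqrt s$. ∎

Suppose we generate $W$ and then, only if $W>0$, run a procedure that makes $c$ fresh flips of the coin of $x$ in expectation. The expected number of queries is at most

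$$2\big(2s_x^{-1/2}+2\sqrt{s_x}\cdot c/s_x\big)\le8(1+c)F(x)^{-1/2}. \tag{2}$$

### 2.3 A sequential test

For $0<\delta\le1$ and an integer $k\ge1$, put $m=\lceil8k/\delta^2\rceil$. The procedure $\mathrm{Test}(\delta,k)$ flips a coin at most $m$ times. It stops and *fails* as soon as $S_t\le\delta t-2/\delta$. If this never happens, it *passes*.

**Lemma 6.** Let the coin have mean $\mu$.

(a) If $\mu<\delta$, the expected number of flips is at most $4/(\delta(\delta-\mu))$.

(b) If $\mu\ge2\delta$, the test fails with probability at most $e^{-4}<1/50$.

(c) If $\mu\le0$, the test passes with probability at most $e^{-k}(1-\mu^2)^{m/2}$.

*Proof.* (a) At the stopping time $\tau$ we have $S_\tau-\delta\tau\ge-2/\delta-2\ge-4/\delta$. By Wald's identity, the left side has mean $(\mu-\delta)\mathbb E\tau$.

(b) For a flip $\xi$, Hoeffding's lemma gives $\mathbb Ee^{-2\delta(\xi-\delta)}\le e^{-2\delta(\mu-\delta)+2\delta^2}\le1$. Thus $e^{-2\delta(S_t-\delta t)}$ is a nonnegative supermartingale starting at $1$. It reaches $e^4$ with probability at most $e^{-4}$.

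(c) Passing implies $S_m\ge3\delta m/4$. For a fair coin this has probability at most $e^{-9\delta^2m/32}\le e^{-k}$. A sequence with $a$ plus signs and $b\le a$ minus signs has likelihood ratio $(1+\mu)^a(1-\mu)^b\le(1-\mu^2)^{m/2}$ relative to the fair coin. ∎

## 3. Distance estimation: proof of Theorem 1(a)

We use the identity $d_{\rm TV}(p,q)=\mathbb E_{x\sim p}(1-q_x/p_x)_+$. The next lemma estimates the integrand with bounded second moment, at a cost logarithmic in the inverse of the bias.

**Lemma 7.** Let $0<\Delta\le1$ and let $L\ge1$ be an integer. Consider a coin of unknown mean $\mu\in(-1,\Delta]$, and put $r=(1-\mu)/(1+\mu)$. With $O(L)$ flips in expectation, one can generate $Z$ such that

$$|\mathbb EZ-(1-r)_+|\le16\Delta2^{-L},\qquad \mathbb EZ^2=O(1).$$

*Proof.* Let $G$ be the number of $-1$ flips before the first $+1$. It has mean $r$ and variance $r(1+r)$, and generating it takes $1+r$ flips in expectation. Note that $1-r=\mu(1+r)$.

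Put $\delta_\ell=\Delta2^{-\ell}$. Draw $U$ uniformly from $[0,1]$. For $\ell=1,\dots,L$, do the following, always with fresh flips.

1. If $U>\delta_\ell^2$, stop and output $0$.
2. Run $\mathrm{Test}(\delta_\ell,L)$. If it passes, compute the average $\bar G$ of $\lceil\delta_\ell^{-2}\rceil$ copies of $G$, stop, and output $\delta_\ell^{-2}(1-\bar G)$.

If the loop ends, output $0$.

For the analysis, imagine that all $L$ tests are run regardless of $U$. Let $J$ be the first level that passes, with $J=L+1$ if none does. Put $a_\ell=\Pr[J=\ell]$, and let $t_\ell$ be the expected length of test $\ell$. With all sums over $1\le\ell\le L$,

$$\mathbb EZ=(1-r)\sum a_\ell,\qquad \mathbb EZ^2\le(1+r)^2\sum a_\ell\Big(1+\frac{\mu^2}{\delta_\ell^2}\Big), \tag{3}$$

$$\mathbb E[\text{flips}]\le\sum\Pr[J\ge\ell]\,\delta_\ell^2t_\ell+2(1+r)\sum a_\ell. \tag{4}$$

We always have $\delta_\ell^2t_\ell\le9L$. By Lemma 6(a), $\delta_\ell^2t_\ell\le8$ whenever $\delta_\ell\ge2\mu$.

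*Case $\mu>0$.* Here $1+r\le2$. Let $\ell_0$ be the least positive integer with $\delta_{\ell_0}\le\mu/2$. Since $\mu\le\Delta$, we have $\delta_{\ell_0}>\mu/4$. By Lemma 6(b), each test from level $\ell_0$ onward fails with probability at most $1/8$. Therefore

$$\Pr[J\ge\ell]\le\min\{1,(4\delta_\ell/\mu)^3\}\qquad(1\le\ell\le L+1).$$

The bias is $(1-r)\Pr[J=L+1]\le2\mu\cdot4\delta_{L+1}/\mu=4\Delta2^{-L}$. Next,

$$\sum a_\ell\frac{\mu^2}{\delta_\ell^2}\le\sum_{\delta_\ell\ge\mu}\frac{\mu^2}{\delta_\ell^2}+64\sum_{\delta_\ell<\mu}\frac{\delta_\ell}{\mu}=O(1),$$

so $\mathbb EZ^2=O(1)$. Finally, (4) is at most

$$8L+9L\sum_{\delta_\ell<2\mu}(4\delta_\ell/\mu)^3+4=O(L).$$

*Case $\mu\le0$.* Here $(1-r)_+=0$. We have $1-\mu^2\le4/(1+r)$, and test $\ell$ has $m\ge8/\delta_\ell^2\ge8$. Splitting the exponent $m/2$ in Lemma 6(c) into two halves gives

$$a_\ell\le e^{-L}(1-\mu^2)^2e^{-2\mu^2/\delta_\ell^2}\le16e^{-L}(1+r)^{-2}e^{-2\mu^2/\delta_\ell^2}.$$

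Substitute this into (3), using $|u|e^{-2u^2}\le1$ and $(1+u^2)e^{-2u^2}\le1$. We get

$$|\mathbb EZ|\le16e^{-L}\sum\delta_\ell\le16\Delta2^{-L},\qquad \mathbb EZ^2\le16Le^{-L}=O(1).$$

Also, (4) is at most $8L+32Le^{-L}$. ∎

**The algorithm.** Let $\hat p$ be the empirical distribution of $\lceil100/\varepsilon^2\rceil$ samples. Since $\mathbb E\|\hat p-p\|_2^2\le\varepsilon^2/100$, we have $\|\hat p-p\|_\infty\le\varepsilon$ with probability at least $0.99$. Fix such a $\hat p$, and let $A=\{x:\hat p_x>q_x+\varepsilon\}$.

For $x\in A$ we have $p_x>q_x$. For $x\notin A$ we have $p_x\le q_x+2\varepsilon$, and hence

$$\mu_x\le\Delta_x:=\frac{\varepsilon}{q_x+\varepsilon}.$$

Set $L_x=\lceil\log_2(32/(q_x+\varepsilon))\rceil$, so that $16\Delta_x2^{-L_x}\le\varepsilon/2$. Generate a random variable $X$ as follows.

1. Draw $x\sim p$. If $x\in A$, output $X=1$.
2. Otherwise generate $W$ by Lemma 5. If $W=0$, output $X=0$.
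3. Otherwise apply Lemma 7 to the coin of $x$ with parameters $\Delta_x,L_x$, and output $X=WZ$.

The coin of $x$ has $r=q_x/p_x$, and $W$ and $Z$ are independent given $x$. Since

$$d_{\rm TV}(p,q)=p(A)-q(A)+\sum_{x\notin A}(p_x-q_x)_+,$$

it follows that $|\mathbb EX-q(A)-d_{\rm TV}(p,q)|\le\varepsilon/2$. Lemmas 4, 5 and 7, together with (1), give

$$\mathbb EX^2\le1+O(1)\cdot\mathbb E_{x\sim p}F(x)^{-1/2}=O(1).$$

To bound the cost, note that $F(x)\le\min\{1,Np_x\}$. So for $x\notin A$,

$$\frac1{q_x+\varepsilon}\le\min\Big\{\frac1\varepsilon,\frac2{p_x}\Big\}\le\frac{2M}{F(x)}.$$

Thus $L_x=O(\log M+\log(1/F(x)))$. By (1) and (2), one copy of $X$ costs $O(\log M)$ queries in expectation.

Output the average of $\lceil C/\varepsilon^2\rceil$ independent copies of $X$, minus $q(A)$. For a large constant $C$, Chebyshev's inequality shows that the error is at most $\varepsilon$ with probability at least $0.99$. Abort if the number of queries exceeds $100$ times our $O(\varepsilon^{-2}\log M)$ bound on its expectation. The total failure probability is at most $0.03$. ∎

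## 4. Lower bounds

### 4.1 Reduction to coins

Let $n=\lfloor N/2\rfloor\ge N/3$. Given $\mu_1,\dots,\mu_n\in[-\frac12,\frac12]$, define

$$p_{2i-1}=\frac{1-\mu_i}N,\qquad p_{2i}=\frac{1+\mu_i}N,$$

with $p_N=1/N$ if $N$ is odd. The distance of $p$ from uniform is $\frac1N\sum_i|\mu_i|$.

Coins of means $\mu_1,\dots,\mu_n$ can simulate any COND query $S$. Choose $z\in S$ uniformly, accept it with probability $Np_z/2$, and repeat until acceptance. The acceptance decision takes at most one flip, and each round accepts with probability at least $1/4$. By Markov's inequality, a $Q$-query algorithm can therefore be simulated with at most $T=400Q$ flips, with additional error probability $0.01$.

First compare the instance where all $\mu_i=0$ with the instance where all $\mu_i=9\varepsilon$. The first is uniform. The second is at distance at least $3\varepsilon$ from every monotone distribution, because each pair contributes at least $18\varepsilon/N$ to the $\ell_1$ distance. The KL divergence between the two transcripts is $O(T\varepsilon^2)$. This recovers the known $\Omega(\varepsilon^{-2})$ bound for all three problems.

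It remains to prove Theorem 1(b) when $M$ exceeds a large absolute constant.

### 4.2 Two priors

Set

$$\eta=24\varepsilon,\qquad L=\lfloor\tfrac14\log_2M\rfloor,\qquad \delta_\ell=2^\ell\eta\quad(1\le\ell\le L).$$

Since $\delta_L\le24\varepsilon M^{1/4}$, for large $M$ we have $L\ge2$, $\delta_L\le1/4$ and $\delta_L^2/N\le\varepsilon^2/100$.

For $b\in\{0,1\}$, define a prior $\nu_b$ on $\mu$. For each $\ell$, with probability $(1+b2^{-\ell})/(2L)$, take $\mu=\pm\delta_\ell$ with a uniform sign. Otherwise take $\mu=0$. Both priors give $\mu=0$ probability at least $1/4$.

Draw $\mu_1,\dots,\mu_n$ independently from $\nu_b$. The values of $\mathbb E|\mu|$ under the two priors differ by $\eta/2$. So the expected distances from uniform differ by at least $\eta/6=4\varepsilon$. Under either prior the distance has variance at most $\delta_L^2/N$. It is therefore strictly within $\varepsilon$ of its mean with probability at least $0.99$.

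Thresholding the output of a $Q$-query estimator thus identifies $b$ with probability at least $2/3-0.02>5/8$, using at most $T$ flips.

### 4.3 The information in one coin

Let $\mathbb E_*$ denote expectation for a fair coin. Let $\mathbb E_b$ denote expectation for a coin whose mean is drawn from $\nu_b$. Let $D_{b,t}$ be the likelihood ratio of the first $t$ flips of the latter coin, relative to the fair coin.

**Lemma 8.** For every bounded stopping time $\tau$,

$$\mathbb E_1\ln\frac{D_{1,\tau}}{D_{0,\tau}}\le\frac{416\,\eta^2}{L}\,\mathbb E_1\tau.$$

*Proof.* Put $\lambda_\ell=\operatorname{artanh}\delta_\ell$ and $\kappa_\ell=-\frac12\ln(1-\delta_\ell^2)$. A coin of mean $\pm\delta_\ell$, with a uniform sign, has likelihood ratio

$$\Lambda_{\ell,t}=e^{-\kappa_\ell t}\cosh(\lambda_\ell S_t).$$

If the next flip is $\xi$, then

$$\Lambda_{\ell,t+1}=\Lambda_{\ell,t}\big(1+\xi\,\delta_\ell\tanh(\lambda_\ell S_t)\big). \tag{5}$$

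Suppressing the time index,

$$D_0=\frac1{2L}\sum_\ell(1+\Lambda_\ell),\qquad D_1-D_0=\frac{\eta}{2L}\sum_\ell\frac{\Lambda_\ell-1}{\delta_\ell}.$$

Define

$$\phi(v)=\begin{cases}(v-1)^2&\text{if }|v-1|\le\frac12,\\ |v-1|-\frac14&\text{otherwise,}\end{cases}\qquad \Phi_t=\sum_\ell\frac{\phi(\Lambda_{\ell,t})}{\delta_\ell^2}.$$

For $v\ge0$ we have $(v-1)^2/(1+v)\le2\phi(v)$. By Cauchy–Schwarz,

$$\frac{(D_1-D_0)^2}{D_0}\le\frac{\eta^2}{2L}\sum_\ell\frac{(\Lambda_\ell-1)^2}{\delta_\ell^2(1+\Lambda_\ell)}\le\frac{\eta^2}L\,\Phi.$$

KL divergence is at most $\chi^2$ divergence. Applying this to the stopped sequence gives

$$\mathbb E_1\ln\frac{D_{1,\tau}}{D_{0,\tau}}\le\frac{\eta^2}L\,\mathbb E_*\Phi_\tau. \tag{6}$$

We claim that, after any history, a fair flip increases $\Phi$ by at most $104$ in expectation.

Call $\ell$ *active* if $2/5\le\Lambda_{\ell,t}\le2$. By (5), a flip multiplies $\Lambda_\ell$ by a mean-one factor in $[3/4,5/4]$. For an inactive level, both possible new values lie in one linear piece of $\phi$. Such a level contributes zero expected change.

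Put $u_\ell=\lambda_\ell|S_t|$. Since $\phi'$ is $2$-Lipschitz, an active level contributes at most $\Lambda_{\ell,t}^2\tanh^2u_\ell\le4\tanh^2u_\ell$. We split the active levels into two groups.

- *Levels with $u_\ell\le4$.* By convexity, $\lambda_{\ell+1}\ge2\lambda_\ell$. So these levels have $\sum\tanh^2u_\ell\le\sum u_\ell^2\le64/3<22$.
- *Levels with $u_\ell>4$.* Being active gives $|\ln\cosh u_\ell-\kappa_\ell t|\le1$. Hence $|u_\ell-\kappa_\ell t|\le1+\ln2<u_\ell/2$. Since $\delta_\ell/4\le\kappa_\ell/\lambda_\ell\le\delta_\ell$, this forces $\frac12\le\delta_\ell t/|S_t|\le6$. At most four levels satisfy this condition.

The expected increase is therefore at most $4(22+4)=104$, as claimed.

Since $\Phi_0=0$, optional stopping gives $\mathbb E_*\Phi_\tau\le104\,\mathbb E_*\tau$. Finally, $\nu_1(\{0\})\ge1/4$ implies $\mathbb E_*\tau\le4\,\mathbb E_1\tau$. Substitute these bounds into (6). ∎

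### 4.4 Proof of Theorem 1(b)

Take $b$ uniform. By averaging, we may assume that the algorithm identifying $b$ is deterministic. Give each coin an infinite sequence of flips in advance. Under either prior, these $n$ sequences are independent.

Let $\tau_i$ be the number of flips read from coin $i$, so that $\sum_i\tau_i\le T$. The likelihood ratio of the whole transcript is the product over $i$ of $D_{1,\tau_i}/D_{0,\tau_i}$, evaluated on coin $i$.

Fix the sequences of all coins other than $i$. Whether the algorithm ever reads flip $t+1$ of coin $i$ is then determined by that coin's first $t$ flips. So $\tau_i$ is a bounded stopping time, and Lemma 8 applies conditionally. Averaging and summing over $i$, the transcript laws $P_0,P_1$ satisfy

$$\mathrm{KL}(P_1\|P_0)\le416\,\eta^2T/L.$$

Success probability above $5/8$ requires $d_{\rm TV}(P_0,P_1)\ge1/4$. By Pinsker's inequality, $\mathrm{KL}(P_1\|P_0)\ge1/8$. Hence

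$$Q=T/400=\Omega(L/\eta^2)=\Omega(\varepsilon^{-2}\log M).\qquad∎$$

## 5. Identity testing: proof of Theorem 3

In this section and the next, decrease $\varepsilon$ by a factor of at most two so that it is a power of $1/2$. Put

$$\gamma_i=2^i\varepsilon/32,\qquad \delta_i=\gamma_i/4.$$

The *levels* are the integers $i\ge0$ with $\gamma_i\le1/2$. The intervals $(\gamma_i,2\gamma_i]$ partition $(\gamma_0,1]$. We will use the implication

$$0\le b<(1-\gamma_i)a\quad\Longrightarrow\quad\frac{a-b}{a+b}\ge2\delta_i. \tag{7}$$

Let $n_i=\lceil20\cdot2^{7i/4}\rceil$ and $k=\lceil\ln(10\sum_in_i)\rceil$. At each level $i$, repeat the following $n_i$ times: draw $x\sim p$, generate $W$, and if $W>0$ run $\mathrm{Test}(\delta_i,k)$ on the coin of $x$. Reject if a test passes or if the total number of queries exceeds $C/\varepsilon^2$. Otherwise accept.

Suppose $p=q$. All coins are fair, so by Lemma 6(c) some test passes with probability at most $1/10$. By Lemma 6(a), (1) and (2), the expected number of queries is $O(\sum_in_i\delta_i^{-2})=O(\varepsilon^{-2})$. For a large constant $C$, the limit is exceeded with probability at most $1/10$.

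Suppose $d_{\rm TV}(p,q)\ge\varepsilon$. The query limit only adds rejections, so we may ignore it. Let $\beta_i=\Pr_{x\sim p}[q_x<(1-\gamma_i)p_x]$. Then

$$32\gamma_0\le\mathbb E_{x\sim p}(1-q_x/p_x)_+\le\gamma_0+\sum_i\gamma_i\beta_i.$$

Thus $\sum_i2^i\beta_i\ge31>\sum_{i\ge0}2^{-i/6}$. So some level has $\beta_i\ge2^{-7i/6}$.

At that level, with probability at least $\beta_i/2$, a sample satisfies both $q_x<(1-\gamma_i)p_x$ and $F(x)>\beta_i/2$. For such $x$, Lemmas 4 and 5 give $\Pr[W>0]\ge\sqrt{\beta_i/8}$. By (7) and Lemma 6(b), the test then passes with probability at least $0.98$.

Each repetition at this level therefore rejects with probability at least $\beta_i^{3/2}/6\ge2^{-7i/4}/6$. The acceptance probability is at most $e^{-20/6}<1/3$. The lower bound was proved in Section 4.1. ∎

## 6. Monotonicity testing: proof of Theorem 2

### 6.1 The tester

For $j\ge0$, let the *window* $B_j(x)$ consist of the $\lceil x/2^j\rceil$ consecutive integers ending at $x$.

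The *coin of $(x,y)$* queries $\{x,y\}$ and shows $+1$ if the answer is $x$, and $-1$ otherwise. If $y=x$, we use a fair coin instead. In both cases the mean is $(p_x-p_y)/(p_x+p_y)$.

Use the levels of Section 5, with $k_i=2i+8$ and $m_i=\lceil8k_i/\delta_i^2\rceil$. A **scan at level $i$** draws $x\sim p$ and then performs rounds $j=0,1,2,\dots$ as follows.

1. Draw $y_j$ uniformly from $B_j(x)$.
2. Run $\mathrm{Test}(\delta_i,k_i)$ on the coin of $(x,y_j)$.
3. If it passes, run it again with fresh flips. If it passes again, **reject**.

The scan ends as soon as it has used $100(i+1)m_i$ flips.

The tester performs $2^i$ independent scans at each level $i$, and accepts if none rejects. Its number of queries is

$$O\Big(\sum_i2^i(i+1)m_i\Big)=O\Big(\varepsilon^{-2}\sum_i(i+1)^22^{-i}\Big)=O(\varepsilon^{-2}).$$

If $p$ is monotone, every coin used has nonpositive mean. A passing test uses $m_i$ flips, so a scan starts at most $100(i+1)$ second tests. By Lemma 6(c), the rejection probability is at most

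$$\sum_{i\ge0}2^i\cdot100(i+1)e^{-2i-8}<0.1.$$

It remains to show that distributions far from monotone are rejected.

### 6.2 A combinatorial lemma

**Lemma 9.** Let $A\subseteq[N]$ have size $n$, and suppose $d=|A\setminus[n]|\ge1$. There are indices $j(x)\ge0$, for $x\in A$, such that

(a) $|B_j(x)|\ge2^{j(x)-j}d$ whenever $0\le j<j(x)$, and

(b) $\displaystyle\sum_{x\in A}\frac{|B_{j(x)}(x)\setminus A|}{|B_{j(x)}(x)|}\ge\frac d4$.

*Proof.* List $A$ as $a_1<\dots<a_n$, and set $a_r=0$ for $r\le0$. Let $I_r$ be the integer interval $(a_{r-d},a_r]$, and put $h_r=|I_r\setminus A|$. Define $j(a_r)$ as the largest $j\ge0$ with $a_r/2^j\ge|I_r|$.

If $r\le d$, then $j(a_r)=0$ and (a) is vacuous. Otherwise $|I_r|\ge d$, which gives (a).

The window $B_{j(a_r)}(a_r)$ contains $I_r$ and has size at most $2|I_r|\le2(d+h_r)$. So the term of $a_r$ in (b) is at least

$$\frac{h_r}{2(d+h_r)}\ge\frac{\min(h_r,d)}{4d}.$$

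Fix one of the $d$ residue classes of indices modulo $d$. Its last index $r^*$ exceeds $n-d$, so $a_{r^*}>n$. The intervals $I_r$ in this class partition $(0,a_{r^*}]$. They therefore cover all $d$ elements of $[n]\setminus A$, and $\sum\min(h_r,d)\ge d$ over the class. Each class thus contributes at least $1/4$ to (b). ∎

### 6.3 Soundness

Suppose $p$ is $\varepsilon$-far from monotone. For $t>0$, let

$$A_t=\{x:p_x>t\},\qquad d_t=\big|A_t\setminus[\,|A_t|\,]\big|.$$

The nonincreasing rearrangement $p^\downarrow$ of $p$ has level sets $[\,|A_t|\,]$. Hence

$$\int_0^\infty d_t\,dt=\sum_x(p_x-p_x^\downarrow)_+\ge\varepsilon=32\gamma_0.$$

For $\rho>0$, let $n_t(\rho)=|\{y:(1-\rho)p_y\le t<p_y\}|$. Then $\int_0^\infty n_t(\rho)\,dt\le\rho$. Call $t$ *good* if $d_t\ge1$ and

$$n_t(2^h\gamma_0)\le4^hd_t\qquad\text{for all integers }h\ge0.$$

This condition limits the number of near-ties, which are the expensive comparisons. If $t$ is not good, then $d_t\le\sum_h4^{-h}n_t(2^h\gamma_0)$, and the right side integrates to at most $2\gamma_0$. Therefore

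$$\int_{\rm good}d_t\,dt\ge30\gamma_0. \tag{8}$$

For good $t$ and $x\in A_t$, let $j(x,t)$ be the index given by Lemma 9 for $A_t$. Let $f(x,t)$ be the fraction of $B_{j(x,t)}(x)$ that lies outside $A_t$. Finally, put

$$T_i(x)=\{t>0:(1-2\gamma_i)p_x\le t<(1-\gamma_i)p_x\}.$$

**Lemma 10.** If $t\in T_i(x)$ is good, then a scan at level $i$ that draws $x$ rejects with probability at least $0.48\,f(x,t)$.

*Proof.* Write $\gamma,\delta,m$ for $\gamma_i,\delta_i,m_i$, and put $j^*=j(x,t)$. For $y\in A_t$, let $\rho_y=1-t/p_y$.

We first show that a round with $y_j=y\in A_t$ has expected cost at most

$$8m\min\{1,\gamma/\rho_y\}\le8m\sum_{h\ge0}2^{-h}\,\mathbf 1[\rho_y\le2^h\gamma]. \tag{9}$$

If $\rho_y<4\gamma$, this holds because a round uses at most $2m$ flips. If $\rho_y\ge4\gamma$, then $\rho_y>1-t/p_x$, so $p_y>p_x$. It follows that $p_x\le t+2\gamma p_y$, and hence $p_y-p_x\ge\rho_yp_y/2$. The coin then has mean at most $-\rho_y/4$. By Lemma 6(a), two tests cost at most $32/(\delta\rho_y)\le m\gamma/\rho_y$ flips in expectation. This proves the bound.

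Now draw all the $y_j$ and all their flips in advance. Let $V$ be the total number of flips needed by the rounds $j<j^*$ with $y_j\in A_t$, ignoring the budget and any rejection.

Since $t$ is good, $n_t(2^h\gamma)\le4^{h+i}d_t$. By (9) and Lemma 9(a),

$$\begin{aligned}
\mathbb EV&\le8m\sum_{h\ge0}2^{-h}\sum_{j<j^*}\min\Big\{1,\frac{n_t(2^h\gamma)}{|B_j(x)|}\Big\}\\
&\le8m\sum_{h\ge0}2^{-h}\sum_{r\ge1}\min\{1,2^{2h+2i-r}\}\\
&=8m\sum_{h\ge0}2^{-h}(2h+2i+1)\le48(i+1)m.
\end{aligned}$$

Let $E$ be the event that $V\le96(i+1)m$ and $y_{j^*}\notin A_t$. Since $V$ is independent of $y_{j^*}$, Markov's inequality gives $\Pr[E]\ge f(x,t)/2$.

On $E$, consider the first round $j\le j^*$ with $y_j\notin A_t$. Unless the scan has already rejected, it reaches this round with at least $4m$ flips left. We have $p_{y_j}\le t<(1-\gamma)p_x$, so by (7) the coin has mean at least $2\delta$.

Given all the $y_j$, the event $E$ depends only on flips in rounds with $y_j\in A_t$. Conditioning on $E$ therefore does not affect the flips of this round. By Lemma 6(b), both of its tests pass with probability at least $0.96$. ∎

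To finish, let $f_i(x)$ be the supremum of $f(x,t)$ over good $t\in T_i(x)$, or $0$ if there is no such $t$. The interval $(0,p_x)$ is the union of the sets $T_i(x)$, of lengths $\gamma_ip_x$, and one more interval of length $\gamma_0p_x$. By (8) and Lemma 9(b),

$$7.5\,\gamma_0\le\int_{\rm good}\sum_{x\in A_t}f(x,t)\,dt\le\gamma_0+\sum_i\gamma_i\,\mathbb E_{x\sim p}f_i(x).$$

Thus $\sum_i2^i\,\mathbb E_{x\sim p}f_i(x)\ge6.5$. By Lemma 10 and the independence of the scans, the tester accepts with probability at most

$$\exp\Big(-0.48\sum_i2^i\,\mathbb E_{x\sim p}f_i(x)\Big)\le e^{-3.12}<0.05.$$

The matching lower bound was proved in Section 4.1. ∎
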